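\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{condition}[definition]{Condition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\toP}{\overset{\mathbb{P}}{\longrightarrow}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Necessary and sufficient conditions in the law of large numbers for Hayashi-Yoshida-type functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let each component of a $d$-dimensional semimartingale be observed along its own sequence of stopping times, and sum a function $f$ over all tuples of increments whose intervals overlap. We determine all Borel functions $f$ for which these sums converge for every process and every observation scheme with vanishing mesh, and we identify the limit. For $d=2$ the sufficient condition $f(x,y)=O(x^2y^2)$ of Martin and Vetter is replaced by an expansion at the axes which is both necessary and sufficient. In particular, a non-negative function qualifies exactly when it is continuous, locally $O(x^2\wedge y^2)$, and $o(x^2\wedge y^2)$ at the origin. A $C^2$ function qualifies exactly when it vanishes on the axes. The class does not change if we allow only It\^o semimartingales, or only deterministic observation times.
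\end{abstract}

\section{Introduction}

Many statistics for a discretely observed semimartingale $X$ have the form
\begin{equation}\label{sync}
\sum_{i:t_{i,n}\le T}f(X_{t_{i,n}}-X_{t_{i-1,n}}).
\end{equation}
If $f$ is continuous and $f(x)=o(\|x\|^2)$ at the origin, and if $X$ does not jump at $T$, this sum converges to $\sum_{s\le T}f(\Delta X_s)$ as the mesh tends to zero; see Theorem 3.3.1 in \cite{JP}.

When the components of $X$ are observed at different times, \eqref{sync} cannot be computed. For two components and $f(x,y)=xy$, Hayashi and Yoshida \cite{HY05} proposed to sum over all pairs of overlapping observation intervals instead. Their statistic is consistent for the quadratic covariation, also under endogenous sampling \cite{HK} and in the presence of jumps \cite{BV}. The same construction with $f(x,y)=x^2y^2$ underlies a test for common jumps \cite{MV18}.

General test functions were studied by Martin and Vetter \cite{MV}. For bivariate It\^o semimartingales and arbitrary observation schemes they proved convergence when $f$ is continuous and $f(x,y)=O(x^2y^2)$ as $|xy|\to0$. They also showed that neither exponent can be lowered among the functions $|x|^{p_1}|y|^{p_2}$. To our knowledge this is still the most general result that needs no assumption on the scheme other than a vanishing mesh. It asks for a zero of order four at the origin, and it covers neither $xy$ nor the function $x^2y$ which appears in co-skewness.

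In this paper we find the exact class of test functions, in every dimension $d\ge2$. After subtraction of a multiple of $xy$ when $d=2$, any order of vanishing above two is possible at the origin, just as for \eqref{sync}. The cost of asynchronicity is paid at the coordinate hyperplanes. There $f$ has to vanish, and it has to be linear in the small variable up to a quadratic error. For such $f$ we prove a uniform law of large numbers for all semimartingales and all schemes of stopping times. For every other Borel function we show that even convergence in distribution fails for some process and some scheme.

Section \ref{sec:frame} fixes the model. Section \ref{sec:res} contains the characterization, its consequences and examples. Section \ref{sec:out} lists questions that remain open, and the proofs are given in Section \ref{sec:proofs}.

\section{Framework}\label{sec:frame}

Fix $d\ge2$ and $T>0$. For $x\in\R^d$ we write
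\[
\|x\|=\max_l|x_l|,\qquad \kappa(x)=\min_l|x_l|,
\]
and $e_1,\dots,e_d$ are the unit vectors. Let $X=(X^{(1)},\dots,X^{(d)})$ be a semimartingale on a filtered probability space satisfying the usual conditions. Brackets start at zero, and $[Y]=[Y,Y]$. The increment of a process $Y$ over an interval $I=(s,t]$ is denoted by $Y(I)=Y_t-Y_s$.

A \emph{grid} is a sequence of finite stopping times $0=t_0<t_1<\dots$ tending to infinity. Its intervals are the sets $(t_{i-1},t_i]$, and its mesh is $\sup_i(t_i\wedge T-t_{i-1}\wedge T)$. An \emph{observation scheme} $\pi_n$ consists of one grid $(t^{(l)}_{i,n})_{i\ge0}$ for each component, and $|\pi_n|_T$ is the largest of the $d$ meshes. We only consider sequences of schemes with
\begin{equation}\label{mesh}
|\pi_n|_T\toP0 .
\end{equation}

\begin{definition}
A \emph{cell} of $\pi_n$ is a non-empty intersection $C=I_1\cap\dots\cap I_d$, where $I_l$ is an interval of the $l$-th grid. We call $I_1,\dots,I_d$ the \emph{defining intervals} of $C$ and put
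\[
\xi_n(C)=\big(X^{(1)}(I_1),\dots,X^{(d)}(I_d)\big).
\]
\end{definition}

The cells are the intervals between consecutive points of the merged grid. All defining intervals of $C$ lie in $(0,t]$ if and only if $C\subset(0,\theta_n(t)]$, where
\[
\theta_n(t)=\min_l\max\{t^{(l)}_{i,n}:t^{(l)}_{i,n}\le t\}.
\]
Note that $0\le t-\theta_n(t)\le|\pi_n|_T$ for $t\le T$.

The following class of processes is that of Condition 2.2 in \cite{MV}, written for general $d$. We need it only to state the converse part of our theorem.

\begin{condition}\label{cond}
For a Brownian motion $W$ and a Poisson random measure $\mu$ with compensator $\nu(ds,dz)=ds\,\lambda(dz)$ we have
\[
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s+(\delta\one_{\{\|\delta\|\le1\}})\star(\mu-\nu)_t+(\delta\one_{\{\|\delta\|>1\}})\star\mu_t .
\]
Here $b$ is locally bounded, $\sigma$ is c\`adl\`ag, and $\|\delta(t,z)\|\le\Gamma_t\gamma(z)$ with $\Gamma$ locally bounded and $\gamma$ deterministic, bounded and square integrable with respect to $\lambda$.
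\end{condition}

\section{Non-normalized functionals}\label{sec:res}

For $f:\R^d\to\R$ we study
\[
V(f,\pi_n)_t=\sum_{C\subset(0,\theta_n(t)]}f(\xi_n(C)),\qquad B(f)_t=\sum_{s\le t}f(\Delta X_s).
\]
For $d=2$ the first sum is the functional of \cite{MV}. We recall their result, which is Theorem 3.3 in that paper.

\begin{theorem}[Martin and Vetter]\label{thm:MV}
Let $d=2$ and assume Condition \ref{cond} and \eqref{mesh}. If $f$ is continuous and $f(x,y)=O(x^2y^2)$ as $|xy|\to0$, then $V(f,\pi_n)_T\toP B(f)_T$.
\end{theorem}

To see what is really needed, suppose that $X^{(l)}$ is observed many times while no other component is. Then $f$ is evaluated at points which differ only in their $l$-th coordinate. A term linear in this coordinate telescopes, and a quadratic term is controlled by $[X^{(l)}]$. This suggests the following definition, in which a \emph{modulus} is a non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(r)\to0$ as $r\to0$.

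\begin{definition}\label{def:adm}
A function $f:\R^d\to\R$ is \emph{admissible} if it is continuous and there are a modulus $\omega$ and a constant $c$, with $c=0$ if $d\ge3$, such that $g(x)=f(x)-cx_1x_2$ satisfies
\begin{align}
|g(x)|&\le\omega(\|x\|)\,|x_lx_m|,\label{A}\\
|g(x)-x_l\,\partial_lg(x-x_le_l)|&\le\omega(\|x\|)\,x_l^2\label{B}
\end{align}
for all $x\in\R^d$ and all $l\ne m$. The existence of $\partial_lg$ at the points of the hyperplane $\{x_l=0\}$ is part of the requirement.
\end{definition}

For $d=2$ we have $c=\lim_{u\to0}f(u,u)/u^2$. By \eqref{A} the series $B(f)_t$ converges absolutely, and only jumps common to all components contribute to it. We can now state the main result.

\begin{theorem}\label{thm:main}
For a Borel function $f:\R^d\to\R$ the following are equivalent.
\begin{itemize}
\item[(a)] $V(f,\pi_n)_T$ converges in distribution for every $X$ satisfying Condition \ref{cond} and every sequence of schemes satisfying \eqref{mesh}.
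\item[(b)] $V(f,\pi_n)_T$ converges in distribution for every semimartingale $X$ with $\Delta X_T=0$ a.s.\ and every sequence of deterministic schemes satisfying \eqref{mesh}.
\item[(c)] $f$ is admissible.
\end{itemize}
If $f$ is admissible, put $\Lambda(f)=c\,[X^{(1)},X^{(2)}]^{\mathrm{c}}+B(f)$, where $[\,\cdot\,,\cdot\,]^{\mathrm c}$ is the continuous part of the bracket. Then for every semimartingale $X$ and every sequence of schemes satisfying \eqref{mesh},
\begin{equation}\label{lln}
\sup_{t\le T}\big|V(f,\pi_n)_t-\Lambda(f)_{\theta_n(t)}\big|\toP0 .
\end{equation}
In particular $V(f,\pi_n)_T\toP\Lambda(f)_T$ whenever $\Delta X_T=0$ a.s.
\end{theorem}

In (a) and (b) the limit is not prescribed, and the filtered probability space is arbitrary. The criterion becomes simpler for non-negative functions and for smooth ones.

\begin{corollary}\label{cor:pos}
A continuous function with $|f(x)|\le\omega(\|x\|)\min_lx_l^2$ for some modulus $\omega$ is admissible, with $c=0$. Every non-negative admissible function is of this kind.
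\end{corollary}

\begin{corollary}\label{cor:smooth}
A $C^2$ function is admissible if and only if it vanishes on all coordinate hyperplanes. In that case $c=\partial_1\partial_2f(0)$.
\end{corollary}

A function as in Theorem \ref{thm:MV} is bounded on each bounded set by a multiple of $x^2y^2=(x^2\vee y^2)(x^2\wedge y^2)$. Hence Corollary \ref{cor:pos} contains that theorem. The next examples, all for $d=2$, show how much larger the admissible class is.

\begin{example}
The function $(|x|\wedge|y|)^p$ is admissible exactly for $p>2$, whereas Theorem \ref{thm:MV} needs $p\ge4$.
\end{example}

\begin{example}
The functions $x^2y$, $x^3y$ and $(e^x-1)(e^y-1)$ are admissible by Corollary \ref{cor:smooth}, and none of them is covered by Theorem \ref{thm:MV}. On the other hand $x^2|y|$ is not admissible, so no condition on $|f|$ alone describes the class. For $p,q>0$ the signed power $\sgn(xy)|x|^p|y|^q$ is admissible if and only if both $p$ and $q$ belong to $\{1\}\cup[2,\infty)$.
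\end{example}

\begin{example}
Let $f(x,y)=xy\,\phi(|x|\vee|y|)$ with $\phi$ continuous, and take $c=\phi(0)$. The left side of \eqref{B} for $l=1$ is zero if $|x|\le|y|$, and at most $x^2|\phi(|x|)-\phi(|y|)|$ otherwise. So $f$ is admissible. Thus the Hayashi-Yoshida estimator may be truncated by any continuous cut-off, under any sampling.
\end{example}

\section{Outlook}\label{sec:out}

Theorem \ref{thm:main} settles which functions can be used without knowledge of the sampling. Under restrictions on the scheme further functions may be used, as Theorems 3.6 and 3.10 of \cite{MV} show. Our result does not replace those theorems, and it does not concern the normalized functionals of that paper. Statement (a) restricts the processes and statement (b) restricts the schemes. We have not determined the class that results from imposing both restrictions at once. It would also be useful to have central limit theorems for admissible functions other than those treated in \cite{BV,MV18}.

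\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We first treat the product $x_1x_2$. The argument is the known representation of the Hayashi-Yoshida error by stochastic integrals; compare \cite{HY11}. We include it because we need general semimartingales and uniformity in time. For $I=(u,v]$ put $Y^I_t=Y_{v\wedge t}-Y_{u\wedge t}$.

\begin{lemma}\label{lem:HY}
Let $Y$ and $Z$ be semimartingales. Let $I$ and $J$ run through the intervals of two grids depending on $n$, whose larger mesh $h_n$ tends to zero in probability. Then
\[
\widehat V^n_t:=\sum_{I\cap J\ne\emptyset}Y^I_tZ^J_t\toP[Y,Z]_t
\]
uniformly on $[0,T]$. In particular, with the supremum taken over grid points $u<v\le T$,
\begin{equation}\label{rv}
\sup_{u,v}\Big|\sum_{I\subset(u,v]}Y(I)^2-([Y]_v-[Y]_u)\Big|\toP0 .
\end{equation}
\end{lemma}

\begin{proof}
By passing to subsequences we may assume $h_n\to0$ a.s. Integration by parts gives
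\[
Y^I_tZ^J_t=\int_0^tY^I_{r-}\one_J(r)\,dZ_r+\int_0^tZ^J_{r-}\one_I(r)\,dY_r+\int_0^t\one_{I\cap J}(r)\,d[Y,Z]_r .
\]
The event $\{I\cap J\neq\emptyset\}$ is known at the later of the two left endpoints, and the integrands vanish up to that time. So its indicator may be moved inside the integrals. Summing over $I$ and $J$ we get
\[
\widehat V^n=[Y,Z]+\int A^n\,dZ+\int\widetilde A^n\,dY .
\]
Here $A^n$ is predictable, and $A^n_r=Y_{r-}-Y_u$ for $r\in J$, where $u$ is the left endpoint of the first $I$ meeting $J$. The process $\widetilde A^n$ is defined symmetrically.

For $r\le T$ we have $r-2h_n\le u<r$. Hence $A^n_r\to0$, and $|A^n_r|\le2\sup_{s<r}|Y_s|$, which is predictable and locally bounded. By dominated convergence for stochastic integrals (Theorem I.4.31 in \cite{JS}), $\int A^ndZ$ tends to zero uniformly on $[0,T]$ in probability, and so does $\int\widetilde A^ndY$. For \eqref{rv} take $Z=Y$ and identical grids.
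\end{proof}

\begin{lemma}\label{lem:prod}
The convergence \eqref{lln} holds for $d=2$ and $f(x)=x_1x_2$.
\end{lemma}

\begin{proof}
Here $\Lambda(f)=[X^{(1)},X^{(2)}]$. Let $\theta=\theta_n(t)$, and form $\widehat V^n$ with $X^{(1)}$ and $X^{(2)}$. If $\theta$ belongs to both grids, then $V(f,\pi_n)_t=\widehat V^n_\theta$. Otherwise we may assume that $\theta$ belongs to the first grid and is interior to an interval $J$ of the second. The right endpoint $v$ of $J$ is at most $t$. With $u$ as in the last proof,
\[
V(f,\pi_n)_t-\widehat V^n_\theta=(X^{(1)}_\theta-X^{(1)}_u)(X^{(2)}_v-X^{(2)}_\theta),\qquad v-u\le2|\pi_n|_T .
\]
For a c\`adl\`ag path, $\|X_\theta-X_u\|\wedge\|X_v-X_\theta\|$ tends to zero as $v-u\to0$, uniformly over $u\le\theta\le v\le T$. So the difference vanishes uniformly in $t$, and Lemma \ref{lem:HY} finishes the proof.
\end{proof}

\subsection{Proof of the law of large numbers}

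For an interval $I$ of any of the $d$ grids let $C(I)$ be the first cell contained in $I$. Let $1/w(I)$ be the number of components observed at the left endpoint of $I$. Counting each cell through the intervals that start with it, we obtain
\begin{equation}\label{count}
V(g,\pi_n)_t=\sum_{l=1}^d\ \sum_{I\in\mathcal I_l(t)}w(I)\,g\big(\xi_n(C(I))\big),
\end{equation}
where $\mathcal I_l(t)$ is the set of intervals of the $l$-th grid that start strictly before $\theta_n(t)$. For these $I$, all defining intervals of $C(I)$ lie in $(0,t]$.

Fix $l$, write $t_i=t^{(l)}_{i,n}$, and call the observation times of the other components \emph{foreign}. We retain $t_0$ and those $t_i$ for which $[t_{i-1},t_i]$ contains a foreign time. The intervals between consecutive retained times are called \emph{blocks}.

\begin{lemma}\label{lem:blocks}
\begin{itemize}
\item[(i)] The retained times form a grid with mesh at most $2|\pi_n|_T$.
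\item[(ii)] For each block $R$ there are $w_R\in(0,1]$ and $y_R\in\R^d$ with $y_{R,l}=0$ such that $w(I)=w_R$ and $\xi_n(C(I))=y_R+X^{(l)}(I)e_l$ for all intervals $I\subset R$ of the $l$-th grid.
\item[(iii)] Put $\eta_R=\min_{m\ne l}|y_{R,m}|$. Then
\[
\sum_R\eta_R^2\le2\sum_{m\ne l}\ \sum_{J\subset(0,T]}X^{(m)}(J)^2,
\]
where $R$ runs through the blocks starting strictly before $\theta_n(T)$ and $J$ through the intervals of the $m$-th grid.
\end{itemize}
\end{lemma}

\begin{proof}
Whether $t_i$ is retained is known at time $t_i$, and infinitely many $t_i$ are retained. So the retained times form a grid. Let $R=(t_p,t_q]$ be a block. If $q>p+1$, then $[t_p,t_{q-1}]$ contains no foreign time, so it lies in the interior of one interval of each other grid. This gives the bound on the mesh, and it gives (ii) with $w_R=1$. If $q=p+1$ both claims are trivial.

Let $u$ be the last foreign time with $u\le t_p$, and choose an interval $J_R$ of some grid $m\ne l$ that starts at $u$. It is a defining interval of the first cell of $R$. Hence $J_R\subset(0,T]$ and $\eta_R\le|X^{(m)}(J_R)|$. Since $t_p$ is retained, we have $u\in[t_{p-1},t_p]$, with the convention $t_{-1}=0$. Given $u$, this leaves at most two values of $p$. So each interval is chosen at most twice, and (iii) follows.
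\end{proof}

\begin{proof}[Proof of \eqref{lln}]
By linearity and Lemma \ref{lem:prod} it suffices to consider a continuous $g$ with \eqref{A} and \eqref{B}, for which $\Lambda(g)=B(g)$. As in the synchronous case (see Section 3.3 of \cite{JP}), we treat the big jumps separately.

\textit{Step 1.} By passing to subsequences we may assume that $h_n=|\pi_n|_T\to0$ a.s., and that \eqref{rv} holds a.s.\ for each $X^{(l)}$, both along its own grid and along its blocks. We fix such a path and put
\[
Q=1+\sum_l[X^{(l)}]_T,\qquad K=2\sup_{s\le T}\|X_s\|.
\]
For large $n$ the sums of $X^{(l)}(I)^2$ over intervals in $(0,T]$, and of $X^{(l)}(R)^2$ over blocks in $(0,T]$, are at most $Q$. The sum in Lemma \ref{lem:blocks}(iii) is at most $2Q$.

Dividing \eqref{A} by $|x_l|$ and letting $x_l\to0$ gives $|\partial_lg(y)|\le\omega(\|y\|)|y_m|$ whenever $y_l=0$ and $m\ne l$. Now let an interval $P$ be a union of consecutive members of $\mathcal I_l(t)$ inside one block $R$, and suppose $\|\xi_n(C(I))\|\le r$ for all of them. We apply \eqref{B} and Lemma \ref{lem:blocks}(ii). The linear terms telescope, and we find
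\begin{equation}\label{key}
\Big|\sum_{I\subset P}w(I)\,g\big(\xi_n(C(I))\big)\Big|\le\omega(r)\Big(\eta_R\,|X^{(l)}(P)|+\sum_{I\subset P}X^{(l)}(I)^2\Big).
\end{equation}

Fix $\varepsilon>0$ and let $A$ be the finite set of $s\le T$ with $\|\Delta X_s\|>\varepsilon$. We call a block $R$ \emph{near} if $R\cap(0,T]$ is at distance at most $h_n$ from $A$, and \emph{far} otherwise. The intervals in \eqref{count} fall into three groups: those meeting $A$, the remaining ones in near blocks, and those in far blocks. All estimates below are uniform in $t\le T$.

\textit{Step 2: intervals meeting $A$.} There are at most $d\,\#A$ of them. Let $s\in I\cap A$. If $s\in C(I)$, then all defining intervals of $C(I)$ contain $s$, so $g(\xi_n(C(I)))=g(\Delta X_s)+o(1)$. The weights of these terms add up to $\one_{\{s\le\theta_n(t)\}}$.

If $s\notin C(I)$, then $C(I)$ ends before $s$. One of its defining intervals ends at the same time, and therefore lies in $[s-2h_n,s)$. The corresponding coordinate of $\xi_n(C(I))$ is $o(1)$, and so is $g(\xi_n(C(I)))$ by \eqref{A}. Hence this group contributes
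\[
\sum_{s\in A,\ s\le\theta_n(t)}g(\Delta X_s)+o(1).
\]

\textit{Step 3: the remaining intervals in near blocks.} For fixed $l$ they make up complete blocks and at most $2\,\#A+1$ further sets $P$ as in \eqref{key}. Each of these lies in $[s-3h_n,s)$ or in $(s,s+3h_n]$ for some $s\in A$. The increments of $X^{(l)}$ and of $[X^{(l)}]$ over subintervals of these one-sided neighbourhoods tend to zero uniformly, because both processes are c\`adl\`ag. By \eqref{rv}, the sum of $X^{(l)}(I)^2$ over this group and the sum of $X^{(l)}(R)^2$ over its complete blocks are therefore $o(1)$.

We use \eqref{key} with $r=K$, the Cauchy-Schwarz inequality for the complete blocks, and $\eta_R\le K$ for the other sets. The contribution is at most
\[
\omega(K)\big(\sqrt{2Q}\,o(1)+(2\,\#A+1)K\,o(1)+o(1)\big)=o(1).
\]

\textit{Step 4: intervals in far blocks.} Here the defining intervals of $C(I)$ do not meet $A$, so $\|\xi_n(C(I))\|\le2\varepsilon$ for large $n$. For fixed $l$ the group consists of complete blocks and at most one further set $P$. By \eqref{key} and the Cauchy-Schwarz inequality it contributes at most $\omega(2\varepsilon)(\sqrt2\,Q+K^2+Q)$.

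The jumps outside $A$ contribute at most $\omega(\varepsilon)Q$ to $B(g)$. Altogether,
\[
\limsup_{n\to\infty}\ \sup_{t\le T}\big|V(g,\pi_n)_t-B(g)_{\theta_n(t)}\big|\le d\,\omega(2\varepsilon)(3Q+K^2)+\omega(\varepsilon)Q .
\]
Letting $\varepsilon\to0$ proves \eqref{lln}.
\end{proof}

Processes satisfying Condition \ref{cond} have no fixed times of discontinuity. Hence (c) implies both (a) and (b).

\subsection{Proof of necessity}

We need a martingale whose observed increments take only two prescribed values. The construction uses exit times of Brownian motion, as in Skorokhod's embedding, and a time change in the spirit of \cite{Mon}.

\begin{lemma}\label{lem:probe}
Let $a_n,b_n>0$ tend to zero. There is a continuous martingale $M$ with $M_0=0$, $[M]_T=T$ and $[M]_t>0$ for all $t>0$, and there are grids with mesh tending to zero a.s., such that
\begin{equation}\label{bad}
\sum_{I\subset(0,T]}|M(I)|\,\one_{\{M(I)\notin\{-a_n,b_n\}\}}\toP0
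\end{equation}
along a subsequence containing infinitely many even and infinitely many odd $n$. One can choose $M$ to be a Brownian motion. Alternatively, one can choose the grids to be deterministic.
\end{lemma}

\begin{proof}
Let $W$ be a real Brownian motion and $\varepsilon_n=a_n\vee b_n$. For a finite stopping time $\rho$ put
\[
\chi_n(\rho)=\inf\{t>\rho:W_t-W_\rho\in\{-a_n,b_n\}\}.
\]
For the first version take $M=W$ and $t_i=\chi_n(t_{i-1})$. The oscillation of $W$ on each interval is at most $2\varepsilon_n$, and $W$ is a.s.\ constant on no interval. So the mesh tends to zero a.s.

For the second version we construct integers $n_k$ and $N_k$, and stopping times $\tau_s$ for $s\in G_k=\{iT/N_k:0\le i\le N_k\}$, non-decreasing in $s$. Start with $n_0=0$, $N_0=1$, $\tau_0=0$ and $\tau_T=T$. Given stage $k-1$, choose $n_k>n_{k-1}$ of the same parity as $k$ with $N_{k-1}\varepsilon_{n_k}\le1/k$. For neighbours $s<s'$ in $G_{k-1}$ put
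\[
\rho_0=\tau_s,\qquad\rho_i=\chi_{n_k}(\rho_{i-1})\wedge\tau_{s'} .
\]
Almost surely $\rho_i=\tau_{s'}$ for large $i$. So we can choose $r_k\ge2$ such that the event $\Omega_k$, on which $\rho_{r_k}=\tau_{s'}$ for all pairs of neighbours, has probability at least $1-2^{-k}$. Put $N_k=r_kN_{k-1}$ and $\tau_{s+iT/N_k}=\rho_i$ for $0<i<r_k$.

On $\Omega_k$ the oscillation of $W$ between consecutive times $\tau_s$, $s\in G_k$, is at most $2\varepsilon_{n_k}$. By the Borel-Cantelli lemma the values $\tau_s$ are a.s.\ dense in $[0,T]$. Hence $\tau$ extends to a continuous non-decreasing family of stopping times on $[0,T]$, and we put $\tau_t=t$ for $t>T$. Then $M_t=W_{\tau_t}$ is a continuous martingale for the time-changed filtration, and $[M]=\tau$; see Section V.1 of \cite{RY}. By induction $\tau_{T/N_k}>0$ for all $k$, so $[M]_t>0$ for $t>0$.

For $n=n_k$ we use the grid of multiples of $T/N_k$. On $\Omega_k$ all increments of $M$ in $(0,T]$ belong to $\{-a_n,0,b_n\}$, apart from at most $N_{k-1}$ which are bounded by $\varepsilon_n$. So the sum in \eqref{bad} is at most $1/k$ there.
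\end{proof}

From now on we assume that $f$ satisfies (a) or (b), and we treat both cases together.
\begin{itemize}
\item Under (a), $M$ denotes the first version in Lemma \ref{lem:probe}, and $S$ is the first jump time of a standard Poisson process independent of $M$.
\item Under (b), $M$ denotes the second version, and $S=T/2$.
\end{itemize}
In both cases $\PP(S<T)>0$ and $\PP(S=T)=0$. Two sequences of schemes can be interlaced, so for a given $X$ the limit law does not depend on the sequence.

\begin{lemma}\label{lem:origin}
We have $f(x)=0$ if $\kappa(x)=0$, and $f(x)=o(\kappa(x))$ as $x\to0$.
\end{lemma}

\begin{proof}
The first claim follows as in Example 3.4 of \cite{MV}. The process $X=0$ shows that $f(0)=0$. Let $x_l=0$ and $X_t=x\one_{\{t\ge S\}}$. If all components are observed at the times $i/n$, the limit is $f(x)\one_{\{S<T\}}$. If the $l$-th component is observed at the times $i/(2n)$ instead, the limit is $2f(x)\one_{\{S<T\}}$. Hence $f(x)=0$.

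Fix $\epsilon\in\{-1,1\}^d$ and let $X_t=t\epsilon$. Along deterministic schemes $V(f,\pi_n)_T$ converges to a number $v$. Let $x^n\to0$ with $\sgn x^n_l=\epsilon_l$, and observe the $l$-th component at the multiples of $|x^n_l|$. Every cell has $\xi_n(C)=x^n$, and at least $(T-\|x^n\|)/\kappa(x^n)$ cells enter the sum. Thus
\[
\limsup_n|f(x^n)|/\kappa(x^n)\le|v|/T,
\]
and in particular $f(x^n)\to0$.

It remains to show that $v=0$. Observing all components at the times $i/n$ gives $nTf(\epsilon/n)\to v$. Now observe the first component at $0$ and at the times $(i-\frac12)/n$, $i\geq1$, instead. The first cell contributes $o(1)$, and the other $2nT+O(1)$ cells contribute $f(\epsilon/n)$ each. So $v=2v$.
\end{proof}

To study $f$ near a point $z\ne0$ we keep some coordinates fixed by means of a jump, an idea taken from Example 3.5 of \cite{MV}. Let $x^n\to z$ and $F=\{l:z_l\ne0\}$. For each $l\notin F$ let $Y^{(l)}$ be either $M$, with its grids from Lemma \ref{lem:probe}, or one of the functions $\pm t$, with deterministic grids of vanishing mesh. To each cell of these grids attach the vector whose $l$-th coordinate is $x^n_l$ for $l\in F$, and the increment of $Y^{(l)}$ over the defining interval for $l\notin F$. Let $U_n(t)$ be the sum of $f$ at these vectors, over all cells meeting $(0,t]$. If $F=\{1,\dots,d\}$ we put $U_n(t)=f(x^n)$.

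\begin{lemma}\label{lem:jump}
It is impossible that $|U_n(t)|\toP\infty$ for every $t\in(0,T)$. Moreover, $f$ is continuous at every $z$ with $\kappa(z)>0$.
\end{lemma}

\begin{proof}
Let $n_j\uparrow\infty$ satisfy $\|x^{n_j}-z\|\le2^{-j}$. We shall show that
\begin{equation}\label{claim}
U_{n_j}(2^{-j})\one_{\{S<T\}}\quad\text{converges in distribution.}
\end{equation}
This implies the first assertion, since otherwise we could also arrange $\PP(|U_{n_j}(2^{-j})|\le j)\le1/j$ for all large $j$. If $\kappa(z)>0$, then \eqref{claim} says that $f(x^j)$ converges whenever $\|x^j-z\|\le2^{-j}$ for all $j$. Taking every second $x^j$ equal to $z$ gives the continuity.

For $l\in F$ let $Z^{(l)}$ be the function with $Z^{(l)}_0=z_l$ and $Z^{(l)}_{2^{-j}}=x^{n_j}_l$ for $j\ge1$, which is linear between these points and constant after $1/2$. It is Lipschitz with constant $3$. For $l\notin F$ put $Z^{(l)}=Y^{(l)}$. Define
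\[
X_t=Z_{t-S}\one_{\{t\ge S\}} .
\]
Under (b) this is a semimartingale for the shifted filtration, and $\Delta X_T=0$. Under (a) we realize $M$ as $W_{S+\cdot}-W_S$ for a Brownian motion $W$ independent of the Poisson process. Then $X$ has a bounded drift, a volatility which is a constant matrix times $\one_{\{t\ge S\}}$, and jump coefficient $z\one_{\{t\le S\}}$. So it satisfies Condition \ref{cond}.

In the $j$-th scheme all components are observed at the multiples of $1/j$ strictly before $S$. The later observations are as follows, in terms of the time elapsed since $S$.
\begin{itemize}
\item The components in $F$ are observed at $2^{-j}$.
\item A component $l\notin F$ is observed at the positive points of its $n_j$-th grid, up to and including the first point which is at least $2^{-j}$.
\item With $\zeta_j$ the largest of all these times, every component is observed at $\zeta_j+i/j$ for $i\ge1$.
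\end{itemize}
This is a scheme of stopping times, and it is deterministic under (b). Since $\zeta_j\toP0$, it satisfies \eqref{mesh}.

If $S>T$, the functional is zero. On $\{S<T\}$ we have $S+\zeta_j+1/j\le T$, except on an event whose probability tends to zero. The cells ending before $S$ contribute $f(0)=0$. The following cells, up to time $S+2^{-j}$, contribute exactly $U_{n_j}(2^{-j})$.

The defining intervals of all later cells either do not contain $S$ or belong to a continuous component. So their vectors $\xi_j(C)$ tend to zero uniformly, in probability. At most $d$ of these cells end by time $S+\zeta_j+1/j$. At most $jT$ further cells enter the sum, and they have $\kappa(\xi_j(C))\le3/j$ because $F\ne\emptyset$. By Lemma \ref{lem:origin} all later cells together contribute $o_\PP(1)$. Hence
\[
V(f,\pi_j)_T=U_{n_j}(2^{-j})\one_{\{S<T\}}+o_\PP(1),
\]
which proves \eqref{claim}.
\end{proof}

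\begin{lemma}\label{lem:first}
There is a modulus $\omega_1$ with $|f(x)|\le\omega_1(\|x\|)\kappa(x)$ for all $x$. In particular $f$ is continuous on $\R^d$.
\end{lemma}

\begin{proof}
In view of Lemma \ref{lem:origin} we have to exclude a sequence $x^n\to z$ with $\kappa(x^n)>0$ and $|f(x^n)|/\kappa(x^n)\to\infty$. We may assume that the signs of the coordinates of $x^n$ do not depend on $n$. Lemma \ref{lem:origin} gives $z\ne0$, and Lemma \ref{lem:jump} gives $\kappa(z)=0$.

For $l\notin F$ let $Y^{(l)}_t=t\sgn x^n_l$, observed at the multiples of $|x^n_l|$. Every summand of $U_n(t)$ equals $f(x^n)$, and for large $n$ there are at least $t/\kappa(x^n)$ summands. So $|U_n(t)|\to\infty$ for all $t>0$, contrary to Lemma \ref{lem:jump}.

The bound gives continuity at the points with $\kappa(z)=0$. The other points are covered by Lemma \ref{lem:jump}.
\end{proof}

We turn to second differences. Let $L\subset\{1,\dots,d\}$ be non-empty, put $e_L=\sum_{l\in L}e_l$, and let $y\in\R^d$ have $y_l=0$ for $l\in L$. For $a,b>0$ there are unique numbers $\alpha$ and $\beta=\beta_L^f(a,b,y)$ with
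\[
f(y+ue_L)=\alpha u+\beta u^2\qquad\text{for }u\in\{-a,b\}.
\]
The number $\alpha$ is a convex combination of the two quotients $f(y+ue_L)/u$, and
\begin{equation}\label{beta}
\beta^f_L(a,b,y)=\frac1{a+b}\Big(\frac{f(y+be_L)}b+\frac{f(y-ae_L)}a\Big).
\end{equation}

\begin{lemma}\label{lem:second}
\begin{itemize}
\item[(i)] Let $L\ne\{1,\dots,d\}$, $a_n,b_n\to0$ and $y^n\to z$. Then $\beta_L^f(a_n,b_n,y^n)$ is bounded, and it tends to zero if $z=0$.
\item[(ii)] If $d=2$, then $c=\lim_{u\downarrow0}\beta^f_{\{1,2\}}(u,u,0)$ exists and is finite.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1.} Let $L$ be arbitrary, and write $\alpha_n,\beta_n$ for the coefficients belonging to $(a_n,b_n,y^n)$. By Lemma \ref{lem:first}, $\alpha_n$ is bounded, and $\alpha_n\to0$ if $z=0$. Take $M$ and its grids from Lemma \ref{lem:probe}, and pass to the subsequence given there. Let $s_n$ be grid points with $s_n\toP t\in(0,T]$ and $\PP(s_n\le T)\to1$. Then
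\begin{equation}\label{sigma}
\Sigma_n:=\sum_{I\subset(0,s_n]}f(y^n+M(I)e_L)=\alpha_n\big(M_t+o_\PP(1)\big)+\beta_n\big([M]_t+o_\PP(1)\big)+o_\PP(1).
\end{equation}
Indeed, by \eqref{bad} and Lemma \ref{lem:first} the intervals with $M(I)\notin\{-a_n,b_n\}$ contribute $o_\PP(1)$ to each of $\Sigma_n$, $\sum M(I)$ and $\sum M(I)^2$. On the other intervals the summand is $\alpha_nM(I)+\beta_nM(I)^2$, and it remains to apply \eqref{rv}.

\textit{Step 2.} Suppose that (i) fails. After passing to a subsequence, before Step 1 is applied, we have either $z\ne0$ and $|\beta_n|\to\infty$, or $z=0$ and $\inf_n|\beta_n|>0$. As $f$ vanishes on the hyperplanes, we may assume that each $y^n_l$, $l\notin L$, is non-zero with a sign independent of $n$.

Let $D=\{l\notin L:z_l=0\}$. For $l\in L$ take $Y^{(l)}=M$ with its grids. For $l\in D$ take $Y^{(l)}_t=t\sgn y^n_l$, observed at the multiples of $|y^n_l|$. A cell contained in the interval $I$ of the grid of $M$ then carries the vector $y^n+M(I)e_L$, where the coordinates with $z_l\neq0$ are filled in as in the definition of $U_n$ with $x^n=y^n$.

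The first cells of the intervals $I$ produce a sum of the form $\Sigma_n$. Every other cell starts at a positive observation time of some component $l\in D$. There are at most $T/|y^n_l|$ such times before $T$. By Lemma \ref{lem:first} each corresponding summand is at most $\omega_1(\|y^n\|+|M(I)|)\,|y^n_l|$ in absolute value. So the other cells contribute $O_\PP(1)$, and they contribute $o_\PP(1)$ if $z=0$.

If $z\ne0$, we obtain $U_n(t)=\Sigma_n+O_\PP(1)$ for $t\in(0,T)$, where $s_n$ is the first grid point with $s_n\ge t$. Since $[M]_t>0$, \eqref{sigma} gives $|U_n(t)|\toP\infty$. This contradicts Lemma \ref{lem:jump}.

If $z=0$, take $X=Y$, and let $s_n$ be the first point of the grid of $M$ with $s_n\ge\theta_n(T)$. Then $s_n\le T$, and \eqref{sigma} gives
\begin{equation}\label{final}
V(f,\pi_n)_T=\beta_n\big(T+o_\PP(1)\big)+o_\PP(1).
\end{equation}
Now observe all components of the same $X$ at the times $i/n$. Since $D\ne\emptyset$, every cell has $\kappa(\xi_n(C))\le1/n$, so the limit is zero by Lemma \ref{lem:first}. Hence the limit in \eqref{final} is zero as well, which contradicts $\inf_n|\beta_n|>0$.

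\textit{Step 3.} For (ii) choose $a_n=b_n\to0$ such that $\beta_n=\beta^f_{\{1,2\}}(a_n,a_n,0)$ tends to the upper limit of $\beta^f_{\{1,2\}}(u,u,0)$ along even $n$, and to the lower limit along odd $n$. With $X=(M,M)$, \eqref{sigma} again gives \eqref{final}. So $\beta_n$ has a finite limit along a subsequence containing infinitely many $n$ of each parity. Thus the upper and lower limits are finite and equal.
\end{proof}

\begin{proof}[Proof that (a) and (b) each imply (c)]
By Lemma \ref{lem:first}, $f$ is continuous. Let $c$ be as in Lemma \ref{lem:second}(ii) if $d=2$, let $c=0$ otherwise, and put $g(x)=f(x)-cx_1x_2$. Then $\beta^g_L=\beta^f_L$ if $\#L=1$ or $d\ge3$, and $\beta^g_{\{1,2\}}=\beta^f_{\{1,2\}}-c$ if $d=2$.

For $r>0$ let $\omega_2(r)$ be the supremum of $|\beta^g_L(a,b,y)|$ over $a,b,\|y\|\le r$, where either $\#L=1$, or $\#L=2$ and $a=b$. Put $\omega_2(0)=0$. By \eqref{beta} and Lemma \ref{lem:first}, a sequence along which these quantities tend to infinity would have $a+b\to0$, and Lemma \ref{lem:second} excludes this. The same lemma gives $\omega_2(r)\to0$ as $r\to0$. So $\omega_2$ is a modulus.

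Fix $x$ and write $\omega_2$ for $\omega_2(\|x\|)$. To prove \eqref{B} let $y=x-x_le_l$ and $q(u)=g(y+ue_l)/u$. By \eqref{beta},
\[
|q(b)-q(-a)|\le\omega_2(r)(a+b)\qquad\text{for }a,b,\|y\|\le r .
\]
Hence $q$ has a limit at zero, which is $\partial_lg(y)$. If $x_l\ne0$ we take $r=\|x\|$, put one of $b$ and $-a$ equal to $x_l$, and let the other tend to zero. This gives $|q(x_l)-\partial_lg(y)|\le\omega_2|x_l|$, which is \eqref{B} with the modulus $\omega_2$. For $x_l=0$ both sides of \eqref{B} are zero.

To prove \eqref{A} we may assume $0<|x_l|\le|x_m|$. Put $u=x_m$, and let $G(s,t)$ be the value of $g$ at the point obtained from $x$ by replacing $(x_l,x_m)$ with $(s,t)$. We have
\begin{align*}
2G(u,u)={}&[G(u,u)+G(-u,u)]-[G(-u,u)+G(-u,-u)]\\
&+[G(-u,-u)+G(u,u)] .
\end{align*}
Each bracket equals $2u^2$ times a value of $\beta^g_L$ with $a=b=|u|$, for $L=\{l\}$, $\{m\}$ and $\{l,m\}$ respectively. So $|G(u,u)|\le3\omega_2u^2$. Applying \eqref{B} at the point corresponding to $(u,u)$ gives $|\partial_lg(x-x_le_l)|\le4\omega_2|u|$. Applying it at $x$ then gives
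\[
|g(x)|\le4\omega_2|x_lx_m|+\omega_2x_l^2\le5\omega_2|x_lx_m| .
\]
Thus $f$ is admissible with the modulus $5\omega_2$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:pos}]
The stated bound implies $\partial_lf=0$ on $\{x_l=0\}$, and hence \eqref{A} and \eqref{B} with $c=0$. Conversely, let $f\ge0$ be admissible. If $d=2$, then $f(u,\pm u)/u^2\to\pm c$, so $c=0$. Every point of $\{x_l=0\}$ is a minimum of $f$, so $\partial_lf=0$ there. Now \eqref{B} gives $f(x)\le\omega(\|x\|)x_l^2$ for each $l$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Admissible functions vanish on the hyperplanes by \eqref{A}. Conversely, let $f\in C^2$ vanish on them, and put $c=\partial_1\partial_2f(0)$. Then $f$ is zero on the coordinate axes and, if $d\ge3$, on all two-dimensional coordinate planes. So $c=0$ for $d\ge3$, and in every dimension the Hessian of $g$ vanishes at the origin. Hence
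\[
\omega(r)=\max_{l,m}\ \max_{\|x\|\le r}|\partial_l\partial_mg(x)|
\]
is a modulus. Taylor's formula in $x_l$ gives \eqref{B}. Integrating $\partial_l\partial_mg$ over the rectangle with opposite corners $(0,0)$ and $(x_l,x_m)$ gives \eqref{A}.
\end{proof}

\end{document}
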